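\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\err}{\varphi}
\newcommand{\Dist}{\mathcal{D}}
\let\geq\geqslant
\let\leq\leqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{Hausdorff-Approximation of Convex Figures:\\
Popov's Conjecture for Polygons with Many Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Popov conjectured that, among plane convex figures of perimeter one,
  the regular $(k+1)$-gon is the hardest to approximate by a $k$-gon in
  the Hausdorff-distance. We prove this for all sufficiently large~$k$
  and for all three versions of the problem, in which the $k$-gon is
  inscribed, circumscribed, or freely placed. The regular $(k+1)$-gon
  is the only extremal figure. In the free version, the optimal bound
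  is $\frac{1}{4(k+1)}\tan\frac{\pi}{k+1}$. Ahn, Bae, Cheong, and
  Gudmundsson had proved the analogous statement for the approximation
  of a polygon by $k$ of its own vertices.

  We also give an explicit bound for every $k\geq 3$. It is optimal up
  to a factor $1+O(k^{-2})$, and it improves the known bounds in every
  case except that of circumscribed triangles.
\end{abstract}

\section{Introduction}

Let $C$ be a convex figure, that is, a compact convex set in the plane,
and let $\B$ be the unit disk. By a \emph{$k$-gon} we mean the convex
hull of at most $k$ points. For $0\leq t\leq 1$, define the
\emph{approximation error}
\[
\err_k^t(C):=\min\big\{\epsilon\geq0 \mid \text{some $k$-gon $Q$ has }
Q\subset C+t\epsilon\B \text{ and } C\subset Q+(1-t)\epsilon\B\big\}.
\]
This covers the three classical problems. The smallest
Hausdorff-distance from $C$ to a $k$-gon is $\err_k^0(C)$ if the $k$-gon
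must lie in~$C$ (the \emph{inscribed} error), $\err_k^1(C)$ if it must
contain~$C$ (the \emph{circumscribed} error), and
$\frac12\err_k^{1/2}(C)$ if it is unrestricted (the \emph{free} error).

How large can these errors be when $C$ has perimeter one?
Popov~\cite{p70} bounded the inscribed, circumscribed, and free errors by
\[
\frac{1}{2k}\sin\frac{\pi}{k},\qquad
\frac{1}{2k}\tan\frac{\pi}{k},\qquad
\frac{1}{2k}\tan\frac{\pi}{2k},
\]
respectively, and he proposed a worst case~\cite{p68,p70}.

\begin{conjecture}\label{con:popov}
  Let $k\geq3$ and $t\in\{0,\frac12,1\}$. Among convex figures of
  perimeter one, $\err_k^t$ is largest for the regular $(k+1)$-gon.
\end{conjecture}

The three questions are Problems~2--4 in Section~11.5 of Brass, Moser,
and Pach~\cite{bmp}; for triangles see also Brass and Lassak~\cite{bl}.
The case where $C$ is itself a $(k+1)$-gon goes back to Ivanov~\cite{iv}
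and Georgiev~\cite{ge}. We have not been able to consult these two
papers, and claim no novelty for that case.

Ahn, Bae, Cheong, and Gudmundsson~\cite{abcg} showed that the regular
$(k+1)$-gon is extremal in two related problems. One is aperture-angle
approximation. The other is Hausdorff-approximation of a polygon by $k$
of its own vertices, where the tight bound is
$\frac1{k+1}\sin\frac\pi{k+1}$. They left open the problem with
unrestricted inscribed $k$-gons, for which this bound is asymptotically
twice too large. The best general bounds so far are due to Bhowmick and
Gottwald~\cite{bg}. They lowered Popov's inscribed and free bounds by a
relative amount of order~$k^{-4}$, and his circumscribed bound for
$k=3$. Like Popov's, their bounds have the form
$1/\err_k^t(C)\geq\frac2\pi k^2+O(1)$.

We prove Conjecture~\ref{con:popov} for all $k\geq k_0$, where $k_0$ is
an absolute constant. The result holds for every $t\in[0,1]$, and the
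extremal figure is unique (Theorem~\ref{thm:main}). With $n=k+1$, the
optimal bounds on the free and circumscribed errors are
\[
\frac1{4n}\tan\frac\pi n \qquad\text{and}\qquad
\frac{\sin(2\pi/n)}{2n\,\big(\cos(2\pi/n)+\cos(\pi/n)\big)},
\]
and the optimal inscribed bound is given by a recurrence. We have not
computed~$k_0$, and the conjecture remains open for the finitely many
smaller~$k$. For every $k\geq3$, however, we obtain
\[
1/\err_k^t(C)\geq \tfrac2\pi(k+1)^2-2\pi t-\tfrac{13}8
\]
(Theorem~\ref{thm:allk}). This improves on~\cite{bg,p70} except for
circumscribed triangles. For inscribed triangles, for instance, the
bound drops from about $0.139$ to about~$0.117$.

In Section~\ref{sec:preliminaries} we encode a $k$-gon by an alternating
chain of vertices and edge directions. Alternating contacts of this kind
are used by Kenderov~\cite{ke} and in~\cite{bg}, and we build the chains
greedily, much as chords are followed in~\cite{abcg}. The main new step,
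in Section~\ref{sec:properties}, is to compare two chains that start at
the same place, one with a vertex and one with an edge. This gives
Theorem~\ref{thm:allk}, and shows that a worst figure looks locally like
a regular $(k+1)$-gon. The weights in the comparison are those of the
discrete Wirtinger inequality; the same constant occurs in an inequality
of Tabachnikov~\cite{ta}. Section~\ref{sec:regular} bounds the error of
the regular polygon from below. In Section~\ref{sec:general} we average
over $k+1$ chains to show that every other figure has smaller error.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $k\geq3$, $n=k+1$, $\omega=2\pi/n$, and $\err=\err_k^t$. The
symbols $o$, $O$, and $\sim$ refer to $k\to\infty$, and are uniform
in~$t$, in the figure, and in all indices. We write
$e_\theta=(\cos\theta,\sin\theta)$ and
$h_C(\theta)=\max_{x\in C}\langle x,e_\theta\rangle$. Since $\err$
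scales linearly, our task is to bound from below the perimeter $L$ of a
figure $C$ with $\err(C)\geq1$.

Traverse the boundary of $C+\B$ counter-clockwise by arc length
$u\in\R$, with period $\tau=L+2\pi$. The point at $u$ is
$x(u)+e_{\theta(u)}$, where $x(u)\in\partial C$ has outer normal
$e_{\theta(u)}$, and $\theta$ is continuous and nondecreasing. The point
$q(u):=x(u)+te_{\theta(u)}$ traverses the boundary of $K:=C+t\B$; let
$\sigma(u)$ be its arc length. The distance from $q(v)$ to the support
line of $K$ at $w$ is
\[
F(v,w):=h_K(\theta(w))-\langle q(v),e_{\theta(w)}\rangle
=\int \sin|\theta-\theta(w)|\,d\sigma ,
\]
where the integral is over the interval between $v$ and~$w$. Let
$H(v,w)$ be the same integral with $|\theta-\theta(w)|$ replaced by
$\min(|\theta-\theta(w)|,\pi/2)$. Then $F\leq H$, with equality if
$|\theta(v)-\theta(w)|\leq\pi/2$. The function $H$ is continuous, and it
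does not decrease when either argument moves away from the other.

A \emph{chain} is a nondecreasing sequence of parameters labelled
alternately \emph{vertex} and \emph{edge}. The intervals between
consecutive parameters are its \emph{links}. A chain is \emph{heavy} if
$H(v,w)\geq1$ for each link, where $v$ is the vertex end and $w$ the
edge end. It is \emph{closed} if it has $2k$ links and spans exactly one
period.

\begin{lemma}\label{lem:chain}
  If $\err(C)\geq1$, then every $u\in\R$, with either label, is the
  start of a closed heavy chain.
\end{lemma}
\begin{proof}
  Fix $0<\epsilon<1$, and lay down $2k$ consecutive links with
  $H=\epsilon$, starting at~$u$. Suppose that they reach $u+\tau$.
  Truncate the chain there, and let $Q\subset C+t\epsilon\B$ be the
  convex hull of the points $x(v)+t\epsilon e_{\theta(v)}$, where $v$
  runs over the parameters labelled vertex. This is a $k$-gon. Every
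  $w\in[u,u+\tau]$ has $F(v,w)\leq\epsilon$ for one such~$v$, so
  \[
  h_Q\geq h_K-\epsilon-t(1-\epsilon)=h_C-(1-t)\epsilon .
  \]
  This contradicts $\err(C)\geq1$. Hence the chain ends before $u+\tau$.
  Extend its last link to $u+\tau$, and take a convergent subsequence of
  these chains as $\epsilon\to1$.
\end{proof}

Next we define the side length of the extremal polygon. The function
\[
g(\eta):=\frac{1-t+t\cos\eta}{\sin\eta}=(1-t)\csc\eta+t\cot\eta
\]
is strictly decreasing and strictly convex on $(0,\pi/2]$.

\begin{lemma}\label{lem:c}
  There are unique numbers $c$ and $0=a_0<a_1<\dots<a_k=\omega$ with
  \begin{equation}\label{eq:rec}
    g(\omega-a_{i-1})+g(a_i)=c\qquad(1\leq i\leq k).
  \end{equation}
  They satisfy $a_{k-i}=\omega-a_i$, $c\leq2g(\pi/n)$, and
  $c\sim4/\omega$. If $t\in\{\frac12,1\}$, then
  \[
  c=\frac{2t\,\big(\cos t\omega+\cos(\pi/n)\big)}{\sin t\omega}.
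  \]
\end{lemma}
\begin{proof}
  Choose $a_1,\dots,a_{k-1}\in(0,\omega)$ to minimize the largest
  left-hand side in~\eqref{eq:rec}, and then the number of left-hand
  sides attaining it. They are all equal, since otherwise we could lower
  a largest one at the expense of a smaller neighbor. By induction on
  $i$, the $a_i$ increase, and a larger $c$ would make each of
  $a_1,\dots,a_k$ smaller. This gives uniqueness, and hence the symmetry.
  Some $i$ has $a_{i-1}\leq\omega/2\leq a_i$, so $c\leq2g(\omega/2)$.
  Some $i$ has $a_i-a_{i-1}\leq\omega/k$, so
  $c\geq2g\big((1+1/k)\omega/2\big)$ by convexity.

  If $t\in\{\frac12,1\}$, then $g(\eta)=t\cot t\eta$. With
  $X_i=\sin(t\omega-ta_i)/\sin ta_i$, the recurrence becomes
  $1/X_{i-1}+X_i=(c/t)\sin t\omega-2\cos t\omega$, where $X_0=\infty$
  and $X_k=0$. It is solved by $X_i=\sin((i+1)\pi/n)/\sin(i\pi/n)$, with
  right-hand side $2\cos(\pi/n)$.
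\end{proof}

\section{Properties of badly approximable figures}\label{sec:properties}

In this section $\err(C)\geq1$. We replace the sine in $H$ by its
argument, which puts length and turning on the same footing. Choose
$\rho>0$ so that the measures $\mu:=\rho\,d\sigma$ and
$\mu':=d\theta/\rho$ give a period the same mass. The \emph{size} of an
interval $I$ is $\|I\|:=\mu(I)+\mu'(I)$. The size $\Lambda$ of a period
satisfies
\begin{equation}\label{eq:Lambda}
  \Lambda^2=8\pi(L+2\pi t),\qquad \rho=4\pi/\Lambda .
\end{equation}
For $\{\nu,\nu'\}=\{\mu,\mu'\}$, let $[\nu,\nu']_I$ be the
$(\nu\times\nu')$-measure of $\{(u,u')\in I^2\mid u<u'\}$. The measures
have no atoms, so
\begin{equation}\label{eq:product}
  [\mu,\mu']_I+[\mu',\mu]_I=\mu(I)\mu'(I).
\end{equation}
The \emph{area} of a link $I$ with edge end $w$ is
$\int_I|\theta-\theta(w)|\,d\sigma$. It equals $[\mu,\mu']_I$ if $I$
starts with a vertex, and $[\mu',\mu]_I$ otherwise. Call a chain
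\emph{wide} if all its links have area at least one. Heavy chains are
wide, and by~\eqref{eq:product} each link of a wide chain has size at
least two. An interval is \emph{$r$-full} if it contains two wide chains
of $r$ links that start with different labels.

\begin{lemma}\label{lem:split}
  If $p+p'=k$ for positive integers $p,p'$, then some period splits into
  a $2p$-full and a $2p'$-full interval.
\end{lemma}
\begin{proof}
  Adding $\epsilon\,du$ to both measures keeps wide chains wide, and the
  conclusion passes to the limit $\epsilon\to0$ by compactness. So we
  may assume that both measures have positive density. Let $S(u)$ and
  $T(u)$ be the parameters reached from $u$ by two links of area exactly
  one, starting with a vertex and with an edge, respectively. These maps
  are continuous and strictly increasing, and
  $S^k(u),T^k(u)\leq u+\tau$ by Lemma~\ref{lem:chain}.

  If $S^p(u)=T^p(u)$ for some $u$, we split $[u,u+\tau]$ at this common
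  value. The same applies to~$p'$. Otherwise $S^p-T^p$ and
  $S^{p'}-T^{p'}$ have constant signs, and both signs agree with that of
  $S^{pp'}-T^{pp'}$. Say they are positive. Then we can split any period
  $[u,u+\tau]$ at~$S^p(u)$.
\end{proof}

One wide chain of $r$ links forces size~$2r$. The second chain is worth
almost one more link.

\begin{lemma}\label{lem:full}
  An $r$-full interval $I$ has size at least
  $\ell(r):=(2r+2)\cos\frac{\pi}{2r+2}$.
\end{lemma}
\begin{proof}
  We use induction on~$r$. The excess $\chi(r):=\ell(r)-2r$ increases
  to~$2$, and its first values are $0.828\ldots$, $1.196\ldots$,
  $1.391\ldots$. Let the two chains be $y_0,\dots,y_r$ and
  $z_0,\dots,z_r$, extended so that both span~$I$.

  Suppose first that $y_i-z_i$ takes both signs, which requires
  $r\geq3$. Then for some $2\leq i\leq r-1$, the $i$th link of one chain
  is contained in that of the other. The part of $I$ before the smaller
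  link is $(i-1)$-full, and the part after it is $(r-i)$-full. Therefore
  $\|I\|\geq2r+\chi(i-1)+\chi(r-i)$. For $r=3$ this exceeds $\ell(3)$,
  and for $r\geq4$ it gives
  \begin{equation}\label{eq:cross}
    \|I\|>2r+2.02>\ell(r)+0.02 .
  \end{equation}

  In the remaining case we may assume $z_i\leq y_i$ for all~$i$. The
  parameters $y_i$ and $z_{i+1}$ have the same label. If we replace
  $y_i$ by $\min(y_i,z_{i+1})$ for $0<i<r$, each new link contains an
  old link with the same labels. So we may also assume
  $y_i\leq z_{i+1}$. Now $I$ is partitioned into the intervals
  $O_i=[y_{i-1},z_i]$ and $J_i=[z_i,y_i]$, where $J_0$ and $J_r$ are
  points. The $i$th links of $y$ and $z$ are $O_i\cup J_i$ and
  $J_{i-1}\cup O_i$. Let $\mu_i$ be alternately $\mu$ and $\mu'$, so
  that these links have areas $[\mu_i,\mu_{i+1}]$ and
  $[\mu_{i+1},\mu_i]$, respectively.

  By~\eqref{eq:product} we can write $\mu_{i+1}(O_i)=\alpha_i+\beta_i$
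  with $\alpha_i,\beta_i\geq0$ and
  \[
  [\mu_{i+1},\mu_i]_{O_i}=\alpha_i\,\mu_i(O_i),\qquad
  [\mu_i,\mu_{i+1}]_{O_i}=\beta_i\,\mu_i(O_i).
  \]
  Put
  \begin{align*}
    Y_i&=\mu_i(O_i\cup J_i), & Y_i'&=\beta_i+\mu_{i+1}(J_i),\\
    Z_i&=\mu_i(J_{i-1}\cup O_i), & Z_i'&=\alpha_i+\mu_{i-1}(J_{i-1}).
  \end{align*}
  The areas of the two $i$th links are at most $Y_iY_i'$ and $Z_iZ_i'$,
  so both products are at least one. Let $s_i=\sin\frac{i\pi}{2r+2}$ and
  $\bar s_i=\cos\frac{i\pi}{2r+2}$. Then
  \begin{equation}\label{eq:identity}
    \|I\|=\sum_{i=1}^r\Big[\big(s_i^2Y_i+s_{i+1}^2Y_i'\big)
    +\big(\bar s_i^2Z_i+\bar s_{i-1}^2Z_i'\big)
    +\big(s_{i-1}^2\alpha_i+\bar s_{i+1}^2\beta_i\big)\Big],
  \end{equation}
  because each of $\mu_i(O_i)$, $\alpha_i$, $\beta_i$, $\mu_i(J_i)$, and
  $\mu_{i+1}(J_i)$ receives total weight one. The three parentheses are
  at least $2s_is_{i+1}$, $2\bar s_{i-1}\bar s_i$, and~$0$. Since
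  $s_0=\bar s_{r+1}=0$, we obtain
  \[
  \|I\|\geq2\sum_{i=0}^r(s_is_{i+1}+\bar s_i\bar s_{i+1})=\ell(r).\qedhere
  \]
\end{proof}

\begin{theorem}\label{thm:allk}
  For every $k\geq3$ and $t\in[0,1]$, every convex figure $C$ of
  perimeter one satisfies
  \[
  \err_k^t(C)\leq\Big(\frac2\pi(k+1)^2-2\pi t-\frac{13}8\Big)^{-1}.
  \]
\end{theorem}
\begin{proof}
  We may assume $\err(C)>0$, and rescale so that $\err(C)=1$. Apply
  Lemma~\ref{lem:split} with $p=\lfloor k/2\rfloor$. Since
  $\ell(r)\geq2r+2-\frac{\pi^2}{4(r+1)}$, Lemma~\ref{lem:full} gives
  \[
  \Lambda\geq4n-\frac{\pi^2}4\Big(\frac1{n-1}+\frac1{n+1}\Big).
  \]
  By~\eqref{eq:Lambda} and $n\geq4$,
  \[
  L+2\pi t\geq\frac{2n^2}\pi-\frac\pi2\Big(1+\frac{1-\pi^2/16}{n^2-1}\Big)
  >\frac{2n^2}\pi-\frac{13}8 .\qedhere
  \]
\end{proof}

We now examine the figures for which this argument is nearly tight. Call
a link \emph{nearly square} if its two measures and its area are all
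$1+o(1)$. If that area is $[\nu,\nu']$, then $[\nu',\nu]=o(1)$
by~\eqref{eq:product}. Cut the link into two halves of equal size. The
$\nu'$-mass of the first half and the $\nu$-mass of the second differ by
$o(1)$, and their product is at most $[\nu',\nu]$. So, up to mass
$o(1)$, the link consists of one unit of $\nu$ followed by one unit
of~$\nu'$.

\begin{lemma}\label{lem:structure}
  Let $k$ be large, $\err(C)\geq1$, and $L\leq nc$. Then
  $\rho\sim\pi/n$, and there is a chain $(m_l)_{l\in\mathbb Z}$ with
  $m_{l+2n}=m_l+\tau$ whose links are all nearly square.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:c} we have $L\leq2n^2/\pi+O(1)$, so
  $\Lambda\leq4n+o(1)$. Split a period as in the previous proof. Since
  $\ell(r)=2r+2-o(1)$, we find $\Lambda=4n+o(1)$ and $\rho\sim\pi/n$,
  and each of the two intervals has size $\ell(r)+o(1)$ for its value
  of~$r$.

  Consider one of them. Inequality~\eqref{eq:cross} fails, so
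  \eqref{eq:identity} applies, and each parenthesis there is within
  $o(1)$ of its lower bound. Note that
  \[
  \bar s_i^2Z_i+\bar s_{i-1}^2Z_i'-2\bar s_{i-1}\bar s_i
  =\Big(\bar s_i\sqrt{Z_i}-\bar s_{i-1}\sqrt{Z_i'}\Big)^2
  +2\bar s_{i-1}\bar s_i\Big(\sqrt{Z_iZ_i'}-1\Big).
  \]
  For $i\leq2r/3$ the cosines are bounded away from zero. Thus $Z_i$ and
  $Z_i'$ are $1+o(1)$, and $\beta_i=o(1)$. The $i$th link of $z$ has
  measures $Z_i$ and $Z_i'+\beta_i$ and area at least one, so it is
  nearly square. Likewise, for $i\geq r/3$ we have $\alpha_i=o(1)$, and
  the $i$th link of $y$ is nearly square.

  For $i=\lfloor r/2\rfloor$, we have
  $\mu_{i+1}(O_i)=\alpha_i+\beta_i=o(1)$ and
  $\mu_i(O_i)=Y_i-Z_{i+1}'+\alpha_{i+1}=o(1)$. So $J_i$ is nearly square
  too, and $z_0,\dots,z_i,y_i,\dots,y_r$ is a chain of $r+1$ nearly
  square links.

  The two intervals together give $2n$ links per period. It remains to
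  show that the labels agree where two intervals meet. If they do not,
  the links on both sides of that point have areas of the same type
  $[\nu,\nu']$. Use signed size from that point as a coordinate. Up to
  mass $o(1)$, the measure $\nu$ on $[-6,6]$ is then Lebesgue measure on
  \[
  [-6,-5]\cup[-3,-1]\cup[0,1]\cup[3,5],
  \]
  and $\nu'$ is Lebesgue measure on the rest. Label the chain
  $-5.2,\,-0.9,\,0.9,\,5.2$ so that its first link has type
  $[\nu,\nu']$. Its areas are $0.62$, $0.81$, and $0.62$, up to~$o(1)$.
  A closed heavy chain with the same start and label therefore passes
  $5.2$ within three links. This gives
  $\Lambda\geq10.4+2(2k-3)=4n+0.4$, a contradiction.
\end{proof}

\section{Approximation of the regular polygon}\label{sec:regular}

Let $P$ be the regular $n$-gon with side length $c$ and outer normals
$e_{j\omega}$, $j\in\mathbb Z$. We show that $\err(P)\geq1$. The
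recurrence~\eqref{eq:rec} describes a $k$-gon with one edge parallel to a
side of~$P$. Its closest competitor has a vertex on the bisector at a
vertex of~$P$, and we need a second-order estimate to separate the two.

Define $R:[0,a_{k-1}]\to[a_1,\omega]$ by $g(\omega-a)+g(R(a))=c$. This
map is smooth and increasing, and $R(a_{i-1})=a_i$. It is convex, since
$\{(a,a')\mid g(\omega-a)+g(a')\leq c\}$ is convex. It also satisfies
$R(\omega-R(a))=\omega-a$. It follows that
\[
\Psi(a):=\omega-R^{k-1}(a)
\]
is a decreasing concave involution of $[0,a_1]$. Let $a_*$ be its fixed
point, and put $\kappa:=(a_1-a_*)/a_*$.

\begin{lemma}\label{lem:fixed}
  We have $a_1\sim\omega/3$, $a_*\sim\omega/4$, $\kappa\sim1/3$, and
  \[
  c\sin a_*=1+\frac{2-7t}{32}\,\omega^2+o(\omega^2).
  \]
\end{lemma}
\begin{proof}
  The first claim follows from $g(a_1)=c-g(\omega)\sim3/\omega$. For the
  others we use cross-ratio distortion, a standard tool of
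  one-dimensional dynamics~\cite{ms}. For $I=[a,b]$, let
  \[
  \Dist(f,I):=\log\frac{f'(a)f'(b)(b-a)^2}{(f(b)-f(a))^2}.
  \]
  This is additive under composition and vanishes for fractional linear
  maps. With $\gamma=(1-3t)/6$ we have the Laurent expansion
  $g(\eta)=1/\eta+\gamma\eta+O(\eta^3)$, so
  $(1/g)'(\eta)=1-3\gamma\eta^2+O(\eta^4)$. For $I\subset(0,\omega]$ of
  length $|I|$, this gives
  \[
  \Dist(g,I)=\Dist(1/g,I)=-\gamma|I|^2+O(\omega^4).
  \]
  By the definition of $R$, we get
  $\Dist(R,I)=-\gamma\big(|I|^2-|R(I)|^2\big)+O(\omega^4)$. Summing over
  the first $k-1$ iterates of $[0,a_*]$ yields
  \[
  \Dist(\Psi,[0,a_*])=-\gamma\big(a_*^2-(a_1-a_*)^2\big)+O(\omega^3).
  \]

  We can also evaluate the left side. Since $\Psi$ is a decreasing
  involution, $\Psi'(a_*)=-1$. Since $R'(a_i)=g'(a_{k-i})/g'(a_{i+1})$,
  the chain rule gives $\Psi'(0)=-g'(\omega)/g'(a_1)$. Therefore
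  \[
  \Dist(\Psi,[0,a_*])=\log\frac{g'(\omega)}{\kappa^2g'(a_1)}
  =2\log\frac{a_1}{\kappa\omega}-\gamma(\omega^2-a_1^2)+O(\omega^4).
  \]
  Comparing the two expressions gives first $\kappa\sim a_1/\omega\sim1/3$
  and $a_*\sim\omega/4$, and then
  $\log\frac{a_1}{\kappa\omega}=\frac5{12}\gamma\omega^2+o(\omega^2)$.
  As $c=1/a_1+1/\omega+\frac43\gamma\omega+o(\omega)$, we obtain
  \[
  \frac1{a_*}=\frac1{a_1}+\frac\kappa{a_1}
  =\frac1{a_1}+\frac1\omega-\frac5{12}\gamma\omega+o(\omega)
  =c-\frac74\gamma\omega+o(\omega).
  \]
  Hence $c\sin a_*=1+(\frac7{16}\gamma-\frac1{96})\omega^2+o(\omega^2)$,
  as claimed.
\end{proof}

\begin{lemma}\label{lem:regular}
  If $k$ is large, then $\err(P)\geq1$.
\end{lemma}
\begin{proof}
  Let $K=P+t\B$. Say that a point $y\in K$ \emph{serves} the direction
  $\theta$ if $\langle y,e_\theta\rangle>h_K(\theta)-1$. Suppose that
  $\err(P)<1$. Then some $k$-gon $Q\subset K$ has $h_Q>h_K-1$ (for
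  $t=1$, dilate an optimal $k$-gon slightly). Each vertex of $Q$ serves
  its whole normal cone.

  Suppose that $y$ serves $\phi-\alpha$ and $\phi+\beta$, where
  $0<\alpha,\beta\leq\pi/2$. Let $x\in P$ have outer normal $e_\phi$,
  and let $d_-$ and $d_+$ be its distances from the support lines of $P$
  in those two directions. Write $y-x=\xi e_{\phi+\pi/2}+\zeta e_\phi$.
  Since $\zeta\leq t$, the two conditions imply
  $\xi+d_-/\sin\alpha<g(\alpha)$ and $-\xi+d_+/\sin\beta<g(\beta)$. Thus
  \begin{equation}\label{eq:serve}
    \frac{d_-}{\sin\alpha}+\frac{d_+}{\sin\beta}<g(\alpha)+g(\beta).
  \end{equation}

  Extend $R$ to an increasing homeomorphism of $\R$ by setting
  $R(\omega-a)=\omega+\Psi(a)$ for $0\leq a\leq a_1$, and
  $R(\theta+\omega)=R(\theta)+\omega$. Then $R^k(\theta)=\theta+\omega$
  on $[0,a_1]$, and hence everywhere. We claim that no point serves all
  of an interval $[\theta,\omega+R(\theta)]$. The normal cones of $Q$
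  then have total angle less than $k\omega+\omega=2\pi$, which is the
  desired contradiction.

  For $0\leq\theta\leq a_{k-1}$, the claim follows
  from~\eqref{eq:serve} with $\phi=\omega$, where both sides equal~$c$.
  By rotational symmetry, it remains to exclude a point that serves
  $[-a,\omega+b]$ with $b=\Psi(a)$. By mirror symmetry we may assume
  $b\leq a_*$. Concavity gives $a=\Psi(b)\geq a_1-\kappa b$, and we
  shrink the interval so that $a=a_1-\kappa b$. Take for $x$ the vertex
  of $P$ with normal cone $[0,\omega]$. Then $d_-=c\sin a$ and
  $d_+=c\sin b$.

  First choose $\phi=0$. Inequality~\eqref{eq:serve} says that
  \[
  f(b):=c+\frac{c\sin b}{\sin(\omega+b)}-g(a_1-\kappa b)-g(\omega+b)<0 .
  \]
  We have $f(0)=0$. On $0\leq z\leq0.3$, the function
  $\omega f(\omega z)$ converges uniformly, together with its
  derivative, to
  \[
  4+\frac{4z-1}{1+z}-\frac3{1-z}=\frac{2z(1-4z)}{1-z^2}.
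  \]
  The limit is positive on $(0,\frac14)$ and has positive derivative
  at~$0$. So $b\sim\omega/4$, and $a\sim\omega/4$.

  Now choose $\phi=\omega/12$, so that $\alpha\sim\omega/3$ and
  $\beta\sim7\omega/6$. Since $g(\eta)=\csc\eta-t\tan(\eta/2)$,
  inequality~\eqref{eq:serve} becomes
  \[
  \frac{c\sin a-1}{\sin\alpha}+\frac{c\sin b-1}{\sin\beta}
  +t\tan\frac\alpha2+t\tan\frac\beta2<0 .
  \]
  Replacing $a$ and $b$ in the numerators by $a_*$ does not increase the
  left side, because $a-a_*=\kappa(a_*-b)\geq0$ and
  $\kappa\beta/\alpha\to7/6>1$. By Lemma~\ref{lem:fixed}, the left side
  is therefore at least
  \[
  \Big(\frac{2-7t}{32}\cdot\frac{27}7+\frac{3t}4-o(1)\Big)\omega
  =\Big(\frac{27}{112}-\frac{3t}{32}-o(1)\Big)\omega>0 .
  \]
  This contradiction proves the claim.
\end{proof}

\section{Approximation of arbitrary figures}\label{sec:general}

Let $k$ be large, $\err(C)\geq1$, and $L\leq nc$. Take the chain $(m_l)$
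of Lemma~\ref{lem:structure}, numbered so that even indices are labelled
vertex. We call its link $[m_l,m_{l+1}]$ the $l$th \emph{cell}. Each cell
has an even end and an odd end. Roughly, $C$ has $n$ sides and $n$
corners, with the even ends at the midpoints of the sides and the odd
ends at the corners.

Consider the chord from $x(m_l)$ to $x(m_{l+1})$ and the support line of
$C$ at the even end of the cell. Let $d_l\geq0$ and $b_l\geq0$ be the
components of the chord parallel and perpendicular to this line. The
cell has turning angle $\sim\rho$, and $d_l\sim1/\rho$. Over one period
we have $\sum d_l\leq L$, and we set $B:=\sum b_l$. If $B=0$, then $C$
is an $n$-gon. We will show that any positive $B$, however small, makes
$C$ easier to approximate than the regular polygon.

For each even $j$ with $0\leq j<2n$, Lemma~\ref{lem:chain} gives a closed
heavy chain
\[
m_j=u_1<u_2<\dots<u_{2n-1}=m_{j+2n}
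\]
that starts with the label \emph{edge}. Thus $u_i$ has the same label as
$m_{j+i}$. Suppressing $j$ from the notation, we define $f_i$ for
$1\leq i\leq 2n-1$ and $\eta_i$ for $1\leq i\leq2n-2$ as follows.
\begin{itemize}
\item For even $i$, let $f_i$ be the distance from $q(u_i)$ to the
  support line of $K$ at $m_{j+i}$, and let
  $\eta_i=\theta(u_{i+1})-\theta(m_{j+i})$.
\item For odd $i$, let $f_i$ be the distance from $x(m_{j+i})$ to the
  support line of $C$ at $u_i$, and let
  $\eta_i=\theta(m_{j+i+1})-\theta(u_i)$.
\end{itemize}
An index $i$ is \emph{central} if $19\leq i\leq2n-19$.

\begin{lemma}\label{lem:local}
  For all $i$ we have $f_i\leq b_{j+i-1}+b_{j+i}$ and
  $\frac13-o(1)\leq\eta_i/\rho\leq2+o(1)$. If $i$ is central, then
  $f_i\leq(0.1+o(1))(b_{j+i-1}+b_{j+i})$. If $i$ and $i+1$ are central,
  then $|\eta_i/\rho-1|\leq0.1+o(1)$.
\end{lemma}
\begin{proof}
  Let $\lambda_i=\max(\frac2{i+1},\frac1{10})$. Put $p_1=m_j$, and for
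  $i\geq2$ define $p_i$ by $\|[p_i,m_{j+i}]\|=\lambda_i$. Label $p_i$
  like~$u_i$. Since the cells are nearly square, the link
  $[p_i,p_{i+1}]$ has area $(1+\lambda_i)(1-\lambda_{i+1})+o(1)$. This
  product takes finitely many values, all smaller than one. So
  $u_i\geq p_i$ by induction. The same argument applies backwards
  from~$u_{2n-1}$. Hence the interval between $u_i$ and $m_{j+i}$ has
  size at most $2/3$ for $2\leq i\leq2n-2$, and at most $0.1$ for
  central~$i$. This gives the bounds on~$\eta_i$.

  In particular, every $u_i$ lies in a cell $l\in\{j+i-1,j+i\}$. Let $i$
  be even, and take the normal at $m_{j+i}$ to point upwards. The figure
  $K$ contains the chord of cell $l$, translated upwards by~$t$. The
  point $q(u_i)$ has horizontal distance $X<d_l$ from $q(m_{j+i})$, and
  is the highest point of $K$ on its vertical line. So it lies on or
  above the translated chord, and $f_i\leq b_lX/d_l$.

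  Let $i$ be odd, let $\delta$ be the turning angle of cell~$l$, and let
  $\delta'=|\theta(u_i)-\theta(m_{j+i})|\leq\delta$. The support function
  of $C-x(m_{j+i})$ takes the values $0$ and $b_l$ on the normals at the
  odd and even ends of the cell. By sublinearity,
  $f_i\leq b_l\sin\delta'/\sin\delta$.

  In both cases the factor multiplying $b_l$ is at most one, and at most
  $0.1+o(1)$ for central~$i$.
\end{proof}

\begin{lemma}\label{lem:side}
  Let $\varepsilon_i:=(b_{j+i}\cos\eta_i-f_i-f_{i+1})/\sin\eta_i$. For
  even $i$ we have
  \[
  d_{j+i-1}+d_{j+i}\geq g(\eta_{i-1})+g(\eta_i)+\varepsilon_{i-1}+\varepsilon_i .
  \]
\end{lemma}
\begin{proof}
  Use coordinates with origin $x(m_{j+i})$, whose axes are the forward
  tangent and the outer normal at~$m_{j+i}$. Then $q(u_i)=(X,t-f_i)$ for
  some~$X$, and $x(m_{j+i+1})=(d_{j+i},-b_{j+i})$. The normal at
  $u_{i+1}$ is $(\sin\eta_i,\cos\eta_i)$. All angles are small, so $H=F$
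  on the link, and
  \[
  1\leq F(u_i,u_{i+1})
  =f_{i+1}+t+(d_{j+i}-X)\sin\eta_i-(b_{j+i}+t-f_i)\cos\eta_i .
  \]
  It follows that $d_{j+i}-X\geq g(\eta_i)+\varepsilon_i$. The preceding
  link gives $d_{j+i-1}+X\geq g(\eta_{i-1})+\varepsilon_{i-1}$ in the
  same way, and we add the two inequalities.
\end{proof}

\begin{theorem}\label{thm:main}
  There is an absolute constant $k_0$ such that for all $k\geq k_0$ and
  $t\in[0,1]$, every convex figure $C$ of perimeter one satisfies
  \[
  \err_k^t(C)\leq\frac1{(k+1)\,c},
  \]
  where $c$ is given by Lemma~\ref{lem:c}. Equality holds if and only if
  $C$ is a regular $(k+1)$-gon.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:regular} and scaling, it suffices to show that a
  figure with $\err(C)\geq1$ and $L\leq nc$ is a regular $n$-gon with
  $L=nc$.

  We take means over the $n$ values of~$j$. For $1\leq i\leq k$, let
  $\psi_i$ be the mean of $\eta_{2i}$, and let $E_i$ be the mean of
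  $\varepsilon_{2i-1}+\varepsilon_{2i}$. Put $\psi_0=0$. Each of
  $\eta_1$, $\eta_{2k}$, and $\eta_{2i}+\eta_{2i+1}$ is the turning
  angle between two consecutive even ends, and has mean~$\omega$. So
  $\psi_k=\omega$, and $\eta_{2i-1}$ has mean $\omega-\psi_{i-1}$.
  Lemma~\ref{lem:side} and Jensen's inequality give
  \begin{equation}\label{eq:mean}
    L/n\geq g(\omega-\psi_{i-1})+g(\psi_i)+E_i\qquad(1\leq i\leq k).
  \end{equation}

  For any fixed $i$, the numbers $b_{j+i-1}+b_{j+i}$ sum to $B$ as $j$
  varies. Each $E_i$ involves four of the distances~$f$, and
  $n\rho\sim\pi$. So Lemma~\ref{lem:local} gives $E_i\geq-13B/\pi$ for
  all~$i$, and
  \[
  E_i\geq\Big(\frac1{1.1}-\frac{0.4}{0.9}-o(1)\Big)\frac B\pi
  \geq0.4\,\frac B\pi\qquad(10\leq i\leq k-9).
  \]

  Define positive weights $w_1,\dots,w_k$ with sum one by
  $w_i\,g'(a_i)=w_{i+1}\,g'(\omega-a_i)$. Then $(a_1,\dots,a_{k-1})$ is a
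  critical point of the convex function
  \[
  (\psi_1,\dots,\psi_{k-1})\mapsto
  \sum_{i=1}^kw_i\big(g(\omega-\psi_{i-1})+g(\psi_i)\big),
  \]
  whose minimum is therefore~$c$. The ratio
  $w_{i+1}/w_i=g'(a_i)/g'(a_{k-i})$ is at least one for $i\leq k/2$, and
  $w_i=w_{k+1-i}$. So the first nine and the last nine weights are at
  most $w_{10}$, and all others are at least~$w_{10}$. The weighted sum
  of the inequalities~\eqref{eq:mean} now yields
  \[
  \frac Ln\geq c+w_{10}\big(0.4(k-18)-13\cdot18\big)\frac B\pi .
  \]
  For large $k$, this forces $L=nc$ and $B=0$.

  Thus $C$ is an $n$-gon with side lengths $d_{j+1}+d_{j+2}$, all
  $\varepsilon_i$ vanish, and equality holds in Lemma~\ref{lem:side} and
  in Jensen's inequality. Since $g$ is strictly convex, $\eta_1$ and
  $\eta_2$ do not depend on~$j$. The values of $\eta_1$ are the exterior
  angles of~$C$, and the side lengths equal $g(\eta_1)+g(\eta_2)$. Hence
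  $C$ is regular.
\end{proof}

Taking $t=0,\frac12,1$ proves Conjecture~\ref{con:popov} for
$k\geq k_0$. The explicit free and circumscribed bounds in the
introduction follow from the formula in Lemma~\ref{lem:c}.

\section{Conclusions}

For large $k$, the regular $(k+1)$-gon is the unique worst figure for
inscribed, circumscribed, and free approximation. What remains of Popov's
conjecture is the range $3\leq k<k_0$, where we have only
Theorem~\ref{thm:allk}. The constants in Section~\ref{sec:general} are
wasteful, but the real obstacle is Lemma~\ref{lem:structure}. For small
$k$, replacing the sine by its argument loses too much to show that a
worst figure is close to a $(k+1)$-gon. In particular, we do not know
whether every convex figure of perimeter one lies within
Hausdorff-distance $1/16$ of a triangle~\cite{bl}.

\end{document}
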